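\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\Z/p\Z}
\newcommand{\ppi}{{\boldsymbol{\pi}}}
\newcommand{\ggamma}{{\boldsymbol{\gamma}}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Entropy modulo a prime, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Leinster proved that the chain rule determines entropy modulo a prime~$p$
up to a scalar. We give a short direct proof, in which any solution of the
chain rule is evaluated by breaking a distribution into a string of $1$s
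and counting them. The only number theory required is Fermat's little
theorem. No symmetry is assumed, and the case $p = 2$ is included.
\end{abstract}

\tableofcontents

\section{Introduction}

Entropy can be specified either by a formula or by the rule describing how
it changes when outcomes are subdivided. This remains true when
probabilities are taken to be integers modulo a prime~$p$. The formula, due
to Leinster~\cite{LeinEMP}, is then
\begin{align}
\label{eq:intro}
H_p(\pi_1, \ldots, \pi_n)
=
\frac{1}{p} \Bigl( 1 - \sum_i a_i^p \Bigr) \in \Zp,
\end{align}
the $a_i$ being integer lifts of the $\pi_i$, and the rule is the usual
chain rule. The main result of~\cite{LeinEMP}, Theorem~5.1 there, says that
the solutions of the chain rule are exactly the scalar multiples of $H_p$.
Our aim is to show that formula~\eqref{eq:intro} can be read off from the
chain rule in a few lines.

An example displays the whole method. Let $p = 5$, let $I$ be a solution of
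the chain rule, and suppose that we want to know $I(2, 4)$. Cut the first
probability into $2^5$ equal parts and the second into $4^5$ equal parts.
Neither cut affects $I$, since cutting into $a^5$ parts changes $I$ by five
times as much as cutting into $a$ parts, and $5 = 0$. By Fermat's little
theorem, every part is now equal to~$1$. We are left with a string of
$1$s of length
\begin{align}
2^5 + 4^5 = 1 + 211 \cdot 5.
\end{align}
The same string is obtained by starting from a single $1$ and, $211$ times
over, replacing a $1$ by six $1$s. Hence
$I(2, 4) = 211 \cdot I(1, 1, 1, 1, 1, 1)$. The number $211$ is, apart from
its sign, the one that appears in~\eqref{eq:intro}.

We recall the definition of $H_p$ in Section~\ref{sec:defn} and check the
chain rule for it in Section~\ref{sec:chain}. Section~\ref{sec:unique}
carries out the argument above for an arbitrary distribution. No result
of~\cite{LeinEMP} is assumed.

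\paragraph{Related work}
The subject began with Kontsevich~\cite{Kont}, who treated two-element
distributions by a homological method, for odd $p$ and under a symmetry
hypothesis. His functional equations were studied further by Elbaz-Vincent
and Gangl~\cite{EVG}. The theorem in the generality considered here is
Leinster's, and it is also presented in Chapter~11 of his
book~\cite{LeinED}. His is the only earlier proof of the full statement
that we know.

That proof first determines $I$ on every uniform distribution $\uu_n$. It
shows that $I(\uu_n)$ is periodic in $n$ with period $p^2$ (Lemma~5.6
of~\cite{LeinEMP}). It classifies the homomorphisms
$(\Z/p^2\Z)^\times \to \Zp$, using properties of the Fermat quotient and
the existence of a primitive root mod~$p^2$ (Lemma~2.1 and
Propositions~2.2 and~2.3). It then computes $H_p(\uu_n)$ by means of a
$p$-derivation (Example~3.4), in order to compare $I$ with $H_p$. None of
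these steps is needed below.

Several ingredients are inherited. Refining a distribution to a uniform one
is a device of Shannon (\cite{Shan}, Appendix~2), used also by
Faddeev~\cite{Fadd} and carried over to $\Zp$ in Lemma~5.5
of~\cite{LeinEMP}. Our short arguments for the logarithmic property and for
discarding zeros are Leinster's (Lemmas~5.2--5.4 there). The identity in
Section~\ref{sec:chain} is the familiar chain rule for the
Havrda--Charv\'at or Tsallis entropy, taken with exponent~$p$
(see~\cite{LeinED}, Section~4.1). Lifting $a$ to $a^p$ is classical too, as
it gives the Teichm\"uller representative mod~$p^2$.

The new step is to use these $p$th powers as the sizes of the blocks in
Shannon's refinement. All the correction terms in the chain rule then
vanish, and the one remaining term is found by counting.

\paragraph{Convention}
We fix a prime $p$, which need not be odd. Results of~\cite{LeinEMP} are
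numbered as in the arXiv version.

\section{Distributions and their entropy}
\label{sec:defn}

A \demph{distribution} of length $n \geq 1$ is a list
$\ppi = (\pi_1, \ldots, \pi_n)$ of elements of $\Zp$ with sum~$1$. The set
of these is denoted by $\Pi_n$. When $p \nmid n$, it contains the
\demph{uniform distribution} $\uu_n = (1/n, \ldots, 1/n)$. In particular,
\begin{align}
\label{eq:ones}
\uu_{1 + rp} = (\underbrace{1, \ldots, 1}_{1 + rp})
\qquad (r \geq 0).
\end{align}

\begin{defn}[Leinster]
\label{defn:H}
Given $\ppi \in \Pi_n$, lift each $\pi_i$ to an integer $a_i$. The
\demph{entropy} $H_p(\ppi)$ is the residue class mod~$p$ of
$\bigl(1 - \sum_i a_i^p\bigr)/p$.
\end{defn}

This quotient is an integer, because
$\sum a_i^p \equiv \sum a_i \equiv 1 \pmod{p}$. Its residue class does not
depend on the lifts, because $(a + tp)^p \equiv a^p \pmod{p^2}$ for all
$a, t \in \Z$, by the binomial theorem. Lifting $0$ to $0$, we see that
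zero entries make no difference to $H_p$.

\section{The chain rule}
\label{sec:chain}

For $x \in \Zp$ and $\ggamma \in \Pi_k$, let $x\ggamma$ be the list
$(x\gamma_1, \ldots, x\gamma_k)$. Given $\ppi \in \Pi_n$ and distributions
$\ggamma^1, \ldots, \ggamma^n$ of any lengths, the \demph{composite}
$\ppi \circ (\ggamma^1, \ldots, \ggamma^n)$ is the distribution formed by
concatenating $\pi_1\ggamma^1, \ldots, \pi_n\ggamma^n$, in that order. A
family of functions $(I \colon \Pi_n \to \Zp)_{n \geq 1}$ obeys the
\demph{chain rule} if
\begin{align}
\label{eq:chain}
I\bigl( \ppi \circ (\ggamma^1, \ldots, \ggamma^n) \bigr)
=
I(\ppi) + \sum_{i = 1}^n \pi_i I(\ggamma^i)
\end{align}
for every composite.

\begin{propn}
\label{propn:chain}
$H_p$ obeys the chain rule.
\end{propn}

\begin{proof}
Lift $\pi_i$ to $a_i \in \Z$ and the $j$th entry of $\ggamma^i$ to
$b_{ij} \in \Z$. The products $a_i b_{ij}$ lift the entries of the
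composite, and
\begin{align}
1 - \sum_{i, j} (a_i b_{ij})^p
=
\Bigl( 1 - \sum_i a_i^p \Bigr)
+ \sum_i a_i^p \Bigl( 1 - \sum_j b_{ij}^p \Bigr).
\end{align}
Both brackets on the right are multiples of $p$. Divide by $p$ and reduce
mod~$p$, noting that $a_i^p$ reduces to $\pi_i$.
\end{proof}

\section{Uniqueness of entropy}
\label{sec:unique}

\begin{thm}[Leinster]
\label{thm:main}
For a family of functions $(I \colon \Pi_n \to \Zp)_{n \geq 1}$, these two
conditions are equivalent:
\begin{enumerate}
\item $I$ obeys the chain rule;
\item there is a constant $c \in \Zp$ such that $I = cH_p$.
\end{enumerate}
When they hold, $c = -I(\uu_{1 + p})$.
\end{thm}

Equation~\eqref{eq:chain} is linear in $I$, so
Proposition~\ref{propn:chain} shows that (ii) implies~(i). \emph{From now
on}, assume~(i). The first lemma explains why $p$th powers are useful.

\begin{lemma}
\label{lemma:power}
$I(\uu_{a^p}) = 0$ for every positive integer $a$ prime to $p$.
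\end{lemma}

\begin{proof}
For $m$ prime to $p$ we have
$\uu_{ma} = \uu_m \circ (\uu_a, \ldots, \uu_a)$, and therefore
$I(\uu_{ma}) = I(\uu_m) + I(\uu_a)$. Hence
$I(\uu_{a^p}) = p\,I(\uu_a) = 0$.
\end{proof}

The case $a = 1$ gives $I(\uu_1) = 0$. Let us say that an entry $x$ of a
distribution is \demph{split by $\ggamma$} when it is replaced by the list
$x\ggamma$. Taking all but one of the $\ggamma^i$ in~\eqref{eq:chain} to be
$\uu_1$, we find that
\begin{align}
\label{eq:split}
\text{splitting an entry $x$ by $\ggamma$ adds $x\,I(\ggamma)$ to the
value of $I$.}
\end{align}

\begin{lemma}
\label{lemma:split}
\begin{enumerate}
\item $I(\uu_{1 + rp}) = r\,I(\uu_{1 + p})$ for every integer $r \geq 0$.
\item Inserting a zero anywhere in a distribution leaves $I$ unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:ones}, we pass from $\uu_1$ to $\uu_{1 + rp}$ in $r$
steps, each of which splits an entry $1$ by $\uu_{1 + p}$.
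By~\eqref{eq:split}, each step adds $I(\uu_{1 + p})$.

(ii) Let $\ggamma$ be $(1, 0)$ or $(0, 1)$. Splitting an entry of $\ggamma$
by $\ggamma$ itself gives the same result whichever entry is chosen, namely
$(1, 0, 0)$ or $(0, 0, 1)$ respectively. By~\eqref{eq:split}, one choice
adds $I(\ggamma)$ and the other adds $0$, so $I(\ggamma) = 0$. Inserting a
zero in a distribution amounts to splitting a neighbouring entry by
$(1, 0)$ or $(0, 1)$, and so adds nothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ppi \in \Pi_n$. We show that $I(\ppi) = -I(\uu_{1 + p}) H_p(\ppi)$.
Deleting zeros changes neither side, so we may suppose that $\ppi$ has
none. Lift each $\pi_i$ to an integer $a_i \in \{1, \ldots, p - 1\}$, and
define the integer $r \geq 0$ by
\begin{align}
a_1^p + \cdots + a_n^p = 1 + rp.
\end{align}
Thus $H_p(\ppi) = -r$. Fermat's little theorem gives $\pi_i/a_i^p = 1$ in
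$\Zp$, so the list $\pi_i \uu_{a_i^p}$ consists of $a_i^p$ copies of~$1$.
Consequently,
\begin{align}
\ppi \circ \bigl( \uu_{a_1^p}, \ldots, \uu_{a_n^p} \bigr) = \uu_{1 + rp}.
\end{align}
On the left, $I$ takes the value $I(\ppi)$, by the chain rule and
Lemma~\ref{lemma:power}. On the right, it takes the value
$r\,I(\uu_{1 + p})$, by Lemma~\ref{lemma:split}(i). Hence
$I(\ppi) = -I(\uu_{1 + p}) H_p(\ppi)$.

The constant in~(ii) is unique, since $H_p(\uu_{1 + p}) = -1 \neq 0$.
\end{proof}

\begin{remark}
The proof that (i) implies~(ii) makes no use of
Proposition~\ref{propn:chain}, and it does not require the formula for
entropy to be guessed beforehand. The sum $\sum a_i^p$ arises as the length
of a string of $1$s. Subtracting $1$ and dividing by $p$ gives the number
of steps taken to build that string.
\end{remark}

\begin{remark}
The Fermat quotient $q_p(n) = (n^{p - 1} - 1)/p$, on which the original
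proof is based, can be recovered by the same count. For $n \geq 1$ prime to
$p$ we have $n^{p - 1} = 1 + q_p(n)p$, so the proof of
Lemma~\ref{lemma:power} and Lemma~\ref{lemma:split}(i) give
\begin{align}
-I(\uu_n)
= (p - 1)\,I(\uu_n)
= I(\uu_{n^{p - 1}})
= q_p(n)\,I(\uu_{1 + p}).
\end{align}
This is the identity $I(\uu_n) = c\,q_p(n)$, reached in~\cite{LeinEMP} by
way of periodicity and primitive roots.
\end{remark}

\end{document}
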